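\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\poly}{\operatorname{poly}}

\title{Hitting Sets From Derivations Modulo a Prime:\\ Optimal Size and Arbitrary Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct an explicit hitting set of $(n-1)\binom r2+r$ integer points for the $n$-variate polynomials whose partial derivatives span a space of dimension at most $r$, over any field of characteristic zero. The recent construction of Bhardwaj et al.\ uses $\Theta(dnr^2)$ points for polynomials of degree $d$. Our size is optimal up to a constant factor whenever $r=\Theta(n^e)$ for a fixed positive integer $e$.

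We then weaken the hypothesis. For homogeneous polynomials, suppose only that the derivatives of each single order span a space of dimension at most $s$. We give one explicit set of $O(n^2s^5)$ points that hits all such polynomials, of every degree. In particular, it hits all depth-$3$ powering circuits of top fan-in $s$ and their limits, and neither its size nor its bit complexity depends on the exponent.

Both proofs bound an order of vanishing modulo a prime $p$, and read this as a bound on the number of zeros in a $p$-adic disc.
\end{abstract}

\section{Introduction}

A \emph{hitting set} for a class of polynomials is a set of points on which no nonzero member of the class vanishes entirely. Constructing one is the task behind deterministic blackbox polynomial identity testing (PIT). For a class described by $m$ parameters, about $m$ generic points suffice, and small hitting sets with small coordinates exist as well~\cite{HS80}. The difficulty is to write them down. Once a class has an explicit hitting set of polynomial size, it is natural to ask which parameters the size must depend on, and what the right dependence is.

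\paragraph{Polynomials with few partial derivatives:}
Let $\partial^{=*}(f)$ be the span of $f$ and its partial derivatives of all orders. The main examples with $\partial^{=*}(f)$ of small dimension are the depth-$3$ powering circuits $c_1\ell_1^d+\cdots+c_s\ell_s^d$, with $\ell_i$ affine, for which the dimension is at most $sd+1$. Saxena~\cite{Sax08} gave a whitebox PIT for these circuits. Quasipolynomial hitting sets were given in~\cite{ASS13,FS13}, and Forbes, Saptharishi and Shpilka~\cite{FSS14} reduced the exponent to a double logarithm.

The first hitting set of polynomial size is due to Bhardwaj, Lakhani, Mukhopadhyay, Saptharishi, Shastri and Sinhababu~\cite{BLMSSS26}. They show that, in characteristic zero, a nonzero $f$ with $\dim\partial^{=*}(f)\le r$ stays nonzero when each $x_j$ is replaced by the series $\ln(1+jt)$, truncated at degree $O(nr^2)$. Testing the resulting univariate polynomial by interpolation takes $\Theta(dnr^2)$ points, where the degree $d$ of $f$ can be as large as $r-1$.

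Our first result removes the factor $d$. For $n\ge1$ and $r\ge2$, let
\[
N=N(n,r)=(n-1)\binom r2+r,
\]
and let $p$ be the least prime greater than $N$. Define $G=(G_1,\ldots,G_n)\in\Z[t]^n$ by
\begin{equation}\label{eq:G}
G_j(t)=\sum_{m=1}^{N-1}g_{j,m}t^m,\qquad 0\le g_{j,m}<p,\qquad m\,g_{j,m}\equiv(-1)^{m-1}j^m\pmod p .
\end{equation}
Thus $G_j$ is the truncated series $\ln(1+jt)$ with its coefficients reduced modulo $p$.

\begin{theorem}\label{thm:main}
Let $\F$ be a field of characteristic zero, and let $0\ne f\in\F[x_1,\ldots,x_n]$ satisfy $\dim\partial^{=*}(f)\le r$. Then $f(G(p\tau))=0$ for at most $N-1$ integers $\tau$. In particular,
\[
\{G(p\tau)\;:\;\tau=0,1,\ldots,N-1\}
\]
is a hitting set for this class, of size at most $(n-1)\binom r2+r$.
\end{theorem}

These points have integer coordinates of $O(N\log N)$ bits and can be listed in time $\poly(n,r)$. Any $N$ values of $\tau$ would serve equally well, so $\lceil N/\varepsilon\rceil$ values give a list on which each $f$ vanishes for at most an $\varepsilon$ fraction of the entries. The bound $O(nr^2)$ cannot be improved in general, even by a non-explicit construction.

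\begin{proposition}\label{prop:lower}
Let $e\ge0$ and $r=2\binom{n+e}{e}$. Every hitting set for the $n$-variate polynomials with $\dim\partial^{=*}(f)\le r$ has size at least
\[
\binom{n+2e+1}{2e+1}\;\ge\;\frac{nr^2}{(2e+1)\,4^{e+1}} .
\]
\end{proposition}

It follows that Theorem~\ref{thm:main} is optimal up to a constant factor when $r=\Theta(n^e)$ for a fixed integer $e\ge1$. It is optimal up to a factor $r^{o(1)}$ throughout the range $\omega(\log r)\le n\le r^{o(1)}$. See Section~\ref{sec:lower}.

\paragraph{Forms of arbitrary degree:}
The degree is still present in Theorem~\ref{thm:main}, since $r>\deg f$. For depth-$3$ powering circuits the theorem gives $O(ns^2d^2)$ points, in place of $O(ns^2d^3)$ from~\cite{BLMSSS26}. For exponents with $d+1\ge(s-1)^2$, Kaplan, Shpilka and Tal~\cite{KST26} obtain hitting sets whose size is linear in $d$.

Our second result eliminates $d$ altogether. Let $\partial^{=k}(f)$ be the span of the derivatives of order exactly $k$. We bound each of these spaces separately, and place no bound on their sum.

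\begin{theorem}\label{thm:alldeg}
Given $n,s\ge1$, one can compute in time $\poly(n,s)$ a set $\mathcal H\subseteq\Z^n$ of size $O(n^2s^5)$ with the following property. Let $\F$ be a field of characteristic zero, and let $f\in\F[x_0,\ldots,x_n]$ be a nonzero homogeneous polynomial, of any degree, with
\[
\dim\partial^{=k}(f)\le s\qquad\text{for every }k\ge0 .
\]
Then $f(1,a)\ne0$ for some $a\in\mathcal H$.
\end{theorem}

\begin{corollary}\label{cor:waring}
For every $d$, the set $\mathcal H$ hits each nonzero polynomial $c_1\ell_1^d+\cdots+c_s\ell_s^d$ with $\ell_i\in\F[x_1,\ldots,x_n]$ affine, and each nonzero polynomial in the Zariski closure of this class.
\end{corollary}

\begin{proof}
Homogenize to degree $d$ using $x_0$. The derivatives of order $k$ then lie in the span of the $(d-k)$-th powers of $s$ linear forms, so $\dim\partial^{=k}\le s$. This inequality is the vanishing of certain minors in the coefficients, and hence persists in the closure. Now apply Theorem~\ref{thm:alldeg}.
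\end{proof}

Some hypothesis of this kind is needed. Every binary form satisfies $\dim\partial^{=k}(f)\le k+1$, and no finite set hits all binary forms. Homogeneity is needed too, since every univariate polynomial satisfies $\dim\partial^{=k}(f)\le1$.

\paragraph{What remains open:}
We do not determine the smallest hitting set for all pairs $(n,r)$. Our bounds do not match when $n$ is much larger than $r$, when $n=r^{\theta}$ with $1/\theta$ not an integer, or when $n=O(\log r)$. We also make no claim that the exponents in Theorem~\ref{thm:alldeg} are optimal.

\subsection{Proof overview}

The factor $d$ arises from bounding the number of zeros of $f(G(t))$ by its degree. We count only the zeros in one small disc. Suppose for the moment that $f$ has integer coefficients, not all divisible by $p$. If $f(G(t))$ vanishes at $N$ distinct multiples of $p$, then modulo $p$ these zeros all collapse to $t=0$, and so the reduction of $f(G(t))$ is divisible by $t^N$. Reducing $f$ cannot enlarge its space of derivatives. It is therefore enough to bound the \emph{order of vanishing} at $t=0$ in characteristic $p$, and for this the degree of $f(G(t))$ is irrelevant. A valuation ring lets us run the same argument over any field of characteristic zero.

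To bound the order of vanishing we use the derivation
\[
D=\partial_t+\sum_{j=1}^n\frac{j}{1+jt}\,\partial_{x_j}
\]
of~\cite{BLMSSS26}. In characteristic $p$ it has many constants, such as $t^p$. However, those that arise in our argument have coefficients of degree less than $p$, and this is enough to control them. We obtain a nonzero polynomial $\Delta(t)$ of degree at most $N-r$ that is a combination of $f,Df,\ldots,D^{r-1}f$ with coefficients regular at $t=0$. If $f$ vanished to order $N$ along the curve, $\Delta$ would have a zero of order greater than its degree.

For Theorem~\ref{thm:alldeg}, the polynomial $f$ may have a huge space of derivatives. But the zero count only requires the \emph{reduction} modulo $p$ to have a small one. We show that one of $ns+1$ explicit points $b$ has the following property: after normalization, all terms of $f(b+px)$ of degree at least $3s$ vanish modulo $p$. The remaining terms have a derivative space of dimension at most $3s^2$, whatever the degree of $f$ was.

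\subsection{Sources of the key ideas}

The logarithmic curve, the derivation $D$, and the argument with a minimal element and its residues come from~\cite{BLMSSS26}. In characteristic zero, the bound $N-1$ on the order of vanishing is the one given by Moura's multiplicity estimate~\cite{Mou04}, as explained in the appendix of~\cite{BLMSSS26}. Lu~\cite{Lu26} used degree bounds on the span of iterated derivatives to carry a related argument for noncommutative branching programs to large characteristic. Section~\ref{sec:charp} follows the same principle.

Bounding the zeros in a residue disc by an order of vanishing modulo $p$ is classical. It is the mechanism of Strassmann's theorem and of Coleman's effective Chabauty method~\cite{Col85}. Bounds on the number of zeros that do not depend on exponents were obtained $p$-adically by Lenstra~\cite{Len99} for lacunary polynomials, and over the reals by Koiran, Portier and Tavenas~\cite{KPT15} for sums of products of powers.

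Section~\ref{sec:alldeg} uses Green's hyperplane restriction theorem~\cite{Gre89}. The idea that a Hilbert function which stays constant comes from finitely many points is also standard, and was applied to spaces of derivatives by Buczy\'nska and Buczy\'nski~\cite{BB14}.

\subsection*{Notation}

\begin{itemize}\itemsep0pt
\item $\F$ is a field of characteristic zero, and $\kappa$ is a field of characteristic $p$. Derivatives are ordinary partial derivatives in both cases.
\item We write $x=(x_1,\ldots,x_n)$ and $\partial_j=\partial_{x_j}$. A prime denotes $d/dt$.
\item For $\alpha\in\Z_{\ge0}^n$, we write $|\alpha|=\sum_j\alpha_j$ and $\alpha!=\prod_j\alpha_j!$.
\item $N$, $p$ and $G$ are as in \eqref{eq:G}. Note that $p>N>n$ and $N\ge r$.
\end{itemize}

\section{Derivations in characteristic $p$}\label{sec:charp}

Since $p>n$, the elements $-1/j$ for $1\le j\le n$ are defined and distinct in $\kappa$. Put
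\[
b_j=\frac{j}{1+jt},\qquad Q=\prod_{j=1}^n(1+jt),\qquad D=\partial_t+\sum_{j=1}^nb_j\,\partial_j ,
\]
so that $D$ is a derivation of $\kappa(t)[x]$. We first deal with its constants.

\begin{lemma}[Constants with small coefficients]\label{lem:constants}
Let $0\neq h\in\kappa(t)[x]$ have degree $e<p$ in $x$. Suppose that each coefficient of $h$ is a quotient of two polynomials in $t$ of degree less than $p$. If $Dh=0$, then $e=0$.
\end{lemma}

\begin{proof}
Suppose that $e\ge1$, and let $h_i$ be the homogeneous part of $h$ of degree $i$ in $x$. The parts of $Dh=0$ of degrees $e$ and $e-1$ are
\begin{equation}\label{eq:two}
\partial_th_e=0,\qquad \partial_th_{e-1}=-\sum_{j=1}^nb_j\,\partial_jh_e .
\end{equation}
Write a nonzero coefficient of $h_e$ in lowest terms as $y/w$, with $\deg y,\deg w<p$. The first equation gives $y'w=yw'$. Hence $y\mid y'$ and $w\mid w'$, so $y'=w'=0$. As the degrees are less than $p$, both $y$ and $w$ are constant. Thus $h_e\in\kappa[x]$.

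Now take residues at $t=-1/j$ in the second equation of \eqref{eq:two}. The derivative of a Laurent series has residue zero, in any characteristic. At this point $b_j$ has residue $1$ and the other $b_i$ are regular. So $\partial_jh_e=0$ for every $j$. Euler's identity gives $e\,h_e=\sum_jx_j\partial_jh_e=0$, which is impossible because $1\le e<p$.
\end{proof}

For $f\in\kappa[x]$, define $f_i=Q^iD^if$. Then $f_0=f$ and
\begin{equation}\label{eq:rec}
f_{i+1}=Q\,Df_i-i\,Q'f_i .
\end{equation}
The polynomial $Q$ has degree $n$, while $Q'$ and each $Qb_j$ are polynomials of degree at most $n-1$. By induction, $f_i$ is a $\kappa[t]$-linear combination of elements of $\partial^{=*}(f)$, and
\begin{equation}\label{eq:deg}
\deg_tf_i\le i(n-1).
\end{equation}

\begin{lemma}[Eliminating $x$]\label{lem:elim}
Let $0\ne f\in\kappa[x]$ satisfy $\deg f<p$ and $\dim\partial^{=*}(f)\le r$. There are $\Delta,\Delta_0,\ldots,\Delta_{r-1}\in\kappa[t]$ such that
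\[
\Delta=\sum_{i=0}^{r-1}\Delta_if_i,\qquad \Delta\ne0,\qquad \deg\Delta\le N-r .
\]
\end{lemma}

\begin{proof}
Let $m$ be the least index such that $f_m$ lies in the $\kappa(t)$-span $U$ of $f_0,\ldots,f_{m-1}$. Then $1\le m\le r$, and $f_0,\ldots,f_{m-1}$ is a basis of $U$. By \eqref{eq:rec} and the Leibniz rule, $DU\subseteq U$.

Fix a monomial order on $x$ that refines total degree. Let $C$ be the matrix over $\kappa[t]$ whose rows are the coefficient vectors of $f_0,\ldots,f_{m-1}$, with the monomials listed in decreasing order. By \eqref{eq:deg}, every $m\times m$ minor of $C$ has degree at most
\[
(n-1)\binom m2\le N-r<p .
\]
Let $A$ be the submatrix on the pivot columns of $C$, and put $\Delta=\det A\ne0$. The reduced row echelon form of $C$ is $A^{-1}C$. By Cramer's rule, each of its entries is, up to sign, an $m\times m$ minor of $C$ divided by $\Delta$.

Let $h\in U$ be the last row of $A^{-1}C$. Its leading coefficient is $1$, and no nonzero element of $U$ has a smaller leading monomial. The operator $\partial_t$ kills the leading term of $h$, and each $\partial_j$ lowers the total degree. So every monomial of $Dh\in U$ is smaller than the leading monomial of $h$, which forces $Dh=0$.

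We have $\deg_xh\le\deg f<p$, so Lemma~\ref{lem:constants} shows that $h$ has degree zero in $x$. Thus $h=1$. Finally, $\Delta A^{-1}$ has entries in $\kappa[t]$, and its last row expresses $\Delta=\Delta h$ as a $\kappa[t]$-linear combination of $f_0,\ldots,f_{m-1}$.
\end{proof}

\begin{theorem}[Order of vanishing]\label{thm:order}
Let $0\ne f\in\kappa[x]$ satisfy $\deg f<p$ and $\dim\partial^{=*}(f)\le r$. Then $f(G(t))\not\equiv0\pmod{t^N}$ in $\kappa[t]$.
\end{theorem}

\begin{proof}
For $g\in\kappa[t,x]$, write $\Phi(g)=g(t,G(t))$. By \eqref{eq:G}, we have $G_j'\equiv b_j\pmod{t^{N-1}}$. The chain rule therefore gives $\Phi(Q\,Dg)\equiv Q\,\Phi(g)'\pmod{t^{N-1}}$. With \eqref{eq:rec}, this yields
\[
\Phi(f_{i+1})\equiv Q\,\Phi(f_i)'-i\,Q'\,\Phi(f_i)\pmod{t^{N-1}} .
\]
Suppose that $t^N$ divides $\Phi(f_0)$. By induction, $t^{N-i}$ divides $\Phi(f_i)$ for $0\le i\le r-1$. Applying $\Phi$ to the identity of Lemma~\ref{lem:elim} shows that $t^{N-r+1}$ divides $\Delta$. This contradicts $\Delta\ne0$ and $\deg\Delta\le N-r$.
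\end{proof}

\section{Counting zeros in a residue disc}

We now return to the field $\F$. By Chevalley's extension theorem~\cite[Theorem 10.2]{Mat86}, there is a valuation ring $\OO$ of $\F$ whose maximal ideal $\mm$ satisfies $\mm\cap\Z=p\Z$. We fix such a ring, which is used only in the analysis. Let $v$ be its valuation, written additively, so that $v(p)>0$. The residue field $\kappa=\OO/\mm$ has characteristic $p$, and a bar denotes reduction modulo $\mm$.

Given finitely many elements of $\F$, not all zero, we may divide them by one of least valuation. They then all lie in $\OO$, and one of them equals $1$. We call this \emph{normalizing}. In particular, a normalized polynomial has a nonzero reduction.

\begin{lemma}[Reduction does not increase dimension]\label{lem:dim}
Let $M$ be an $\OO$-submodule of an $\F$-vector space. If $w_1,\ldots,w_m\in M$ have $\kappa$-linearly independent images in $M/\mm M$, then they are linearly independent over $\F$. Consequently, $\dim\partial^{=*}(\bar\varphi)\le\dim\partial^{=*}(\varphi)$ for every $\varphi\in\OO[x]$.
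\end{lemma}

\begin{proof}
A nontrivial linear relation over $\F$, once its coefficients are normalized, reduces to a nontrivial relation over $\kappa$. For the second statement take $M=\OO[x]$, and note that reduction commutes with differentiation.
\end{proof}

\begin{lemma}[Zero count]\label{lem:count}
Let $\varphi\in\OO[x]$ satisfy $\bar\varphi\ne0$, $\deg\bar\varphi<p$ and $\dim\partial^{=*}(\bar\varphi)\le r$. Then $\varphi(G(p\tau))=0$ for at most $N-1$ integers $\tau$.
\end{lemma}

\begin{proof}
Suppose that $P(t)=\varphi(G(t))\in\OO[t]$ vanishes at $p\tau_1,\ldots,p\tau_N$, with the $\tau_i$ distinct. Since $\OO$ is a domain, repeated division by monic linear factors gives
\[
P(t)=(t-p\tau_1)\cdots(t-p\tau_N)\,P_1(t)\qquad\text{with }P_1\in\OO[t].
\]
Reducing modulo $\mm$ gives $\bar\varphi(G(t))=t^N\bar P_1(t)$, contrary to Theorem~\ref{thm:order}.
\end{proof}

The hypotheses of this lemma concern only $\bar\varphi$. We use this freedom in Section~\ref{sec:alldeg}.

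\section{Hitting sets for polynomials with few partial derivatives}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In characteristic zero, $\partial^{=*}(f)$ contains a polynomial of each degree from $0$ to $\deg f$. Hence $\deg f<r<p$. Normalize $f$, so that $f\in\OO[x]$ and $\bar f\ne0$. Lemma~\ref{lem:dim} gives $\dim\partial^{=*}(\bar f)\le r$, and Lemma~\ref{lem:count} finishes the proof.
\end{proof}

The claims about bit length and running time follow from \eqref{eq:G} and Bertrand's postulate $p\le2N$.

\subsection{The matching lower bound}\label{sec:lower}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $\deg f\le2e+1$. There are $\binom{n+e}{e}$ derivatives of order at most $e$. All other derivatives have degree at most $e$, and so lie in a space of dimension $\binom{n+e}{e}$. Hence $\dim\partial^{=*}(f)\le r$.

Evaluation on a hitting set must therefore be injective on the polynomials of degree at most $2e+1$. So the set has size at least
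\[
\binom{n+2e+1}{2e+1}\ \ge\ \frac{n\prod_{i=1}^e(n+i)^2}{(2e+1)!}
\ =\ \frac{n\,(r/2)^2}{(2e+1)\binom{2e}{e}}\ \ge\ \frac{nr^2}{(2e+1)\,4^{e+1}} .\qedhere
\]
\end{proof}

The minimum size of a hitting set is nondecreasing in both $n$ and $r$. If $r=\Theta(n^e)$ with $e\ge1$ fixed, choose $n'\le n$ with $n'=\Theta(n)$ and $2\binom{n'+e}{e}\le r$. The proposition then gives the lower bound $\Omega(nr^2)$.

Suppose instead that $\omega(\log r)\le n\le r^{o(1)}$. Take the largest $e$ for which $r_0=2\binom{n+e}{e}\le r$. Then $r_0>r/(n+1)$. The inequality $(1+n/e)^e\le\binom{n+e}{e}\le r$ forces $e=o(\log r)$. The lower bound is thus $r^{2-o(1)}$, while $N=r^{2+o(1)}$.

\begin{remark}
In positive characteristic, no bound depending only on $n$ and $r$ is possible, even with Hasse derivatives. Given finitely many points, let $W$ be the finite additive group generated by their first coordinates. The polynomial $\prod_{w\in W}(x_1-w)$ vanishes at all the points. It is additive, so its Hasse derivatives span a space of dimension $2$.
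\end{remark}

\section{Extension to forms of arbitrary degree}\label{sec:alldeg}

Fix $n,s\ge1$, and set $K=3s-1$ and $r=3s^2$. Let $N$, $p$ and $G$ be as in \eqref{eq:G} for this value of $r$. Since $r\ge3$, we have $N\ge nr$, so
\begin{equation}\label{eq:pbig}
p>ns\qquad\text{and}\qquad p\ge K+2 .
\end{equation}
The hitting set is
\[
\mathcal H=\bigl\{(u,u^2,\ldots,u^n)+p\,G(p\tau)\;:\;u\in\{0,\ldots,ns\},\ \tau\in\{0,\ldots,N-1\}\bigr\}.
\]
It has at most $(ns+1)N=O(n^2s^5)$ points and can be computed in time $\poly(n,s)$.

\subsection{Graded algebras with bounded Hilbert function}

We use the following special case of Green's hyperplane restriction theorem. It holds in every characteristic.

\begin{theorem}[{\cite{Gre89}; see \cite[Theorem 4.2.12]{BH98}}]\label{thm:green}
Let $R$ be the quotient of a polynomial ring over an infinite field by a homogeneous ideal, and let $j\ge1$. If $\dim R_j\le j$, then $R_j=zR_{j-1}$ for a general linear form $z$.
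\end{theorem}

Since $R$ is generated in degree one, an equality $R_j=zR_{j-1}$ propagates to all higher degrees. The next lemma shows that, at a somewhat higher degree, the general linear form can be replaced by one from a short explicit list.

\begin{lemma}[An explicit linear form]\label{lem:form}
Let $R$ be the quotient of $\kappa[\xi_0,\ldots,\xi_n]$ by a homogeneous ideal, with $\dim R_j\le s$ for every $j$. There is $u\in\{0,\ldots,ns\}$ such that
\[
z=\xi_0+u\xi_1+\cdots+u^n\xi_n
\]
satisfies $R_{K+1}=zR_K$.
\end{lemma}

\begin{proof}
Surjectivity of a linear map is unaffected by extending the field, so we may assume that $\kappa$ is algebraically closed. By Theorem~\ref{thm:green}, some linear form $z_0=\sum_ia_i\xi_i$ satisfies $R_{j+1}=z_0R_j$ for all $j\ge s-1$. In particular, $\dim R_j$ is nonincreasing for $j\ge s-1$.

The $s+2$ numbers $\dim R_{s-1},\dim R_{s+1},\ldots,\dim R_{3s+1}$ lie in $\{0,\ldots,s\}$, so two consecutive ones agree. Hence there is a $k$ with $s-1\le k\le K$ for which both maps
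\[
R_k\xrightarrow{\ z_0\ }R_{k+1}\xrightarrow{\ z_0\ }R_{k+2}
\]
are bijective.

Define $T_i\colon R_k\to R_k$ by $z_0\,T_i(w)=\xi_iw$. Then $z_0^2\,T_iT_j(w)=\xi_i\xi_jw$. As multiplication by $z_0^2$ is injective on $R_k$, the operators $T_i$ commute. They can therefore be made simultaneously triangular, and
\[
\det(y_0T_0+\cdots+y_nT_n)
\]
is a product of $\dim R_k\le s$ linear forms in $y$. None of these forms is zero, because $\sum_ia_iT_i$ is the identity.

Each of the forms vanishes at $(1,u,\ldots,u^n)$ for at most $n$ values $u\in\kappa$. By \eqref{eq:pbig}, the integers $0,\ldots,ns$ are distinct in $\kappa$. So for one of them $T_0+uT_1+\cdots+u^nT_n$ is invertible. For this $u$ we have $zR_k=z_0R_k=R_{k+1}$, and hence $zR_K=R_{K+1}$.
\end{proof}

\subsection{High-degree terms disappear on a suitable disc}

Let $f$ be as in Theorem~\ref{thm:alldeg}, and let $d$ be its degree.

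\begin{lemma}[Degree reduction]\label{lem:reduce}
There is $u\in\{0,\ldots,ns\}$ such that the normalization $\varphi$ of
\[
f(1,\ u+px_1,\ u^2+px_2,\ \ldots,\ u^n+px_n)
\]
satisfies $\deg\bar\varphi\le K$ and $\dim\partial^{=*}(\bar\varphi)\le3s^2$.
\end{lemma}

\begin{proof}
\emph{Choosing $u$.} Let $S=\OO[\xi_0,\ldots,\xi_n]$ act on $\F[x_0,\ldots,x_n]$, with $\xi_i$ acting as $\partial_{x_i}$. Put $M_j=S_jf$. This is a finitely generated $\OO$-submodule of $\partial^{=j}(f)$. The annihilator $I\subseteq S$ of $f$ is a homogeneous ideal. The algebra $R=S/(I+\mm S)$ is a graded quotient of $\kappa[\xi_0,\ldots,\xi_n]$, and $R_j\cong M_j/\mm M_j$. By Lemma~\ref{lem:dim}, $\dim R_j\le s$ for all $j$.

Take $u$ from Lemma~\ref{lem:form}, and view $z=\xi_0+u\xi_1+\cdots+u^n\xi_n$ as an element of $S$. Then $M_{K+1}=zM_K+\mm M_{K+1}$, so $M_{K+1}=zM_K$ by Nakayama's lemma. Since $M_{j+1}=S_1M_j$, induction gives
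\begin{equation}\label{eq:lattice}
M_j=z^{j-K}M_K\qquad\text{for all }j\ge K .
\end{equation}

\emph{The Taylor coefficients.} Put $b=(1,u,\ldots,u^n)$, and write
\[
f\bigl(b+(0,px)\bigr)=\sum_{|\alpha|\le d}a_\alpha x^\alpha .
\]
This polynomial is nonzero because $f$ is homogeneous and nonzero. For $|\alpha|\le d$, let $\xi^\alpha=\xi_1^{\alpha_1}\cdots\xi_n^{\alpha_n}$ and $c_\alpha=z^{d-|\alpha|}\xi^\alpha f\in\F$. A form $g$ of degree $m$ satisfies $z^mg=m!\,g(b)$. Taylor's formula therefore gives
\begin{equation}\label{eq:taylor}
a_\alpha=\frac{p^{|\alpha|}\,c_\alpha}{\alpha!\,(d-|\alpha|)!}.
\end{equation}

\emph{Bounding the degree.} Suppose that $a_\alpha\ne0$ and $j=|\alpha|>K$. By \eqref{eq:lattice},
\[
c_\alpha\in z^{d-j}M_j=z^{d-K}M_K .
\]
The elements $z,\xi_1,\ldots,\xi_n$ form an $\OO$-basis of $S_1$, so the products $z^{K-|\beta|}\xi^\beta$ with $|\beta|\le K$ span $S_K$. Thus $c_\alpha$ is an $\OO$-linear combination of the $c_\beta$ with $|\beta|\le K$. In particular, some such $\beta$ has $c_\beta\ne0$ and $v(c_\beta)\le v(c_\alpha)$. By \eqref{eq:taylor},
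\[
\frac{a_\alpha}{a_\beta}=\frac{p^{\,j-|\beta|}}{\alpha!}\cdot\frac{c_\alpha}{c_\beta}\cdot\beta!\cdot\frac{(d-|\beta|)!}{(d-j)!}.
\]
The last three factors lie in $\OO$, and $\alpha!$ divides $j!$. Writing $\nu$ for the exponent of $p$ in $j!$, we get
\[
v(a_\alpha)-v(a_\beta)\ge(j-K-\nu)\,v(p).
\]
If $j<p$, then $\nu=0<j-K$. If $j\ge p$, then Legendre's formula and \eqref{eq:pbig} give
\[
\nu\le\frac{j-1}{p-1}\le j-p+1<j-K .
\]
In both cases $v(a_\alpha)>v(a_\beta)$. So no term of degree greater than $K$ has least valuation, and $\deg\bar\varphi\le K$.

\emph{Bounding the derivatives.} Let $\psi\in\OO[x]$ be the sum of the terms of $\varphi$ of degree at most $K$. We have just shown that $\bar\psi=\bar\varphi$. Let
\[
E=\operatorname{span}_\F\bigl\{g(0,x)\;:\;g\in\partial^{=d-j}(f),\ 0\le j\le\min(K,d)\bigr\}.
\]
This space is closed under $\partial_1,\ldots,\partial_n$, and its dimension is at most $s(K+1)=3s^2$. From the expansion
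\[
f(b+y)=\sum_{j=0}^d\frac{(z^{d-j}f)(y)}{(d-j)!},
\]
we see that the part of $\varphi$ of degree $j$ is a scalar multiple of $(z^{d-j}f)(0,x)$. Hence $\psi\in E$. By Lemma~\ref{lem:dim},
\[
\dim\partial^{=*}(\bar\varphi)=\dim\partial^{=*}(\bar\psi)\le\dim\partial^{=*}(\psi)\le3s^2 .\qedhere
\]
\end{proof}

\subsection{Obtaining the hitting set}

\begin{proof}[Proof of Theorem~\ref{thm:alldeg}]
Take $u$ and $\varphi$ from Lemma~\ref{lem:reduce}. Then $\bar\varphi\ne0$, $\deg\bar\varphi\le K<p$ and $\dim\partial^{=*}(\bar\varphi)\le r$. By Lemma~\ref{lem:count}, $\varphi(G(p\tau))\ne0$ for some $\tau\in\{0,\ldots,N-1\}$. This means that $f(1,a)\ne0$ at the point
\[
a=(u,u^2,\ldots,u^n)+p\,G(p\tau)\in\mathcal H .\qedhere
\]
\end{proof}

\end{document}
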